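\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Positron Excess, Cosmic Lithium and Dark Matter Annihilation\\ with Arbitrary Velocity Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Annihilating dark matter has been proposed as a common origin of the cosmic-ray positron excess and the low lithium abundance. The known objections leave room for a velocity-dependent cross section that makes neutrons early and photodissociates the resulting deuterium later. We show that this fails for every velocity dependence: one velocity integral of the cross section bounds the photodissociation from above and the gamma-ray emission of small halos from below. For weak-scale dark matter with ordinary kinetic decoupling and standard halo formation, lithium in the stellar range implies ${\rm D/H}\gtrsim3.0\times10^{-5}$, while the measured value is $(2.508\pm0.029)\times10^{-5}$.
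\end{abstract}

\maketitle

\section{Introduction}

Annihilation products are among the few non-gravitational traces that dark matter (DM) can leave. The cosmic-ray positron flux exceeds the expected secondary flux up to several hundred GeV \cite{pos}, and DM annihilation is one proposed origin, besides pulsars. The same process injects neutrons during big-bang nucleosynthesis (BBN), and these destroy $^7$Be \cite{Jedamzik}. Hisano, Kawasaki, Kohri and Nakayama \cite{HKKN} argued that a wino of about 200~GeV could thus account for both the positrons and the shortage of $^7$Li in old stars.

Later data exclude that model. Its cross section is several times above the limit from the cosmic microwave background (CMB), $f_{\rm eff}\langle\sigma v\rangle/m_\chi<3.2\times10^{-28}~{\rm cm^3s^{-1}GeV^{-1}}$ \cite{Planck}. In addition, the neutrons make more deuterium than is now allowed \cite{Kusakabe,Coc}.

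Neither objection settles the general question. A velocity-dependent cross section can be negligible at recombination. The extra deuterium can be removed by electromagnetic cascades, as Pospelov and Pradler pointed out \cite{PP}. Recent papers use this route to obtain lithium solutions with decaying relics \cite{Ganguly,Ovch}. Studies of velocity-dependent annihilation in BBN have treated power laws \cite{Hisano11}, a single resonance \cite{Braat}, or neutron injection alone \cite{Coc}. To our knowledge none of them decides whether annihilation can take the same route.

In this paper we show that it cannot, with the cross section left as an arbitrary function of velocity. The velocities of DM in the photodissociation era recur in small halos, where the annihilation resumes and makes gamma rays. Small halos were used earlier to constrain $1/v$ and saturated Breit-Wigner enhancements \cite{proto}, and velocity dependence has been included in halo models of the gamma-ray background \cite{Campbell}. Our new result is an inequality between that background and the photodissociation probability, from which the cross section drops out.

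\section{Signatures of dark matter with a general cross section}

We make the following assumptions.
\begin{enumerate}
\item[(i)] The DM has mass $m_\chi\gtrsim100$~GeV and no particle-antiparticle asymmetry. Its comoving density is essentially constant from BBN on.
\item[(ii)] It leaves kinetic equilibrium at $T_{\rm kd}\gtrsim10^{-5}m_\chi$. Its velocities are locally Maxwellian.
\item[(iii)] The annihilation promptly yields energetic standard-model particles, and neutrinos carry at most a few times the energy of the $e^\pm$ and photons.
\item[(iv)] The primordial power spectrum keeps its $\Lambda$CDM form on small scales.
\end{enumerate}
The cross section and the branching ratios may depend on the relative velocity $v$ in any way.

Let $f_{\rm em}$ be the energy fraction in $e^\pm$ and photons, and put $w(v)=f_{\rm em}\sigma v/m_\chi\ge0$ for self-conjugate DM (half of this otherwise). DM with density $\rho$ and one-dimensional velocity dispersion $v_0$ releases the electromagnetic power $Q=\rho^2W(v_0)$ per volume, where
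\begin{equation}
W(v_0)=\int_0^\infty\frac{v^2dv}{2\sqrt\pi\,v_0^3}\,e^{-v^2/4v_0^2}\,w(v).
\label{W}
\end{equation}

After kinetic decoupling, $v_0=(T_{\rm kd}/m_\chi)^{1/2}a_{\rm kd}/a$, with $a$ the scale factor. In the radiation era $\rho/v_0^3$ is therefore constant and $v_0^2\propto1/t$. Define $\tau(v)$ by $v=2v_0(\tau)$. Then Eq.~(\ref{W}) becomes
\begin{equation}
\frac Q\rho=\int\frac{d\epsilon}{\tau}\,e^{-t/\tau},\qquad
d\epsilon=\frac4{\sqrt\pi}\,\rho(\tau)\,\tau\,w\,d\ln v .
\label{mix}
\end{equation}
The same form holds for each annihilation product. Thus the annihilation acts as a positive mixture of decaying particles, and a narrow resonance acts as a single lifetime. (The sharp cutoff of resonant injection was noted in Ref.~\cite{PPrev}.)

Equation~(\ref{mix}) shows why a new argument is needed. A hadronic resonance with $\tau\sim10^3$~s can destroy $^7$Be, and a leptonic one with $\tau\sim10^6$~s can then reduce D. Both are extinct at recombination, and their rates in galaxies are suppressed by $v_0^{-3}$.

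\subsection{Cosmic positron flux}

The positron flux measures $W$ at the Galactic dispersion $v_0\sim5\times10^{-4}$, far above the values that matter for BBN. We therefore leave its normalization free. What we take from the data is the energy scale: the excess peaks near 300~GeV and is cut off near 800~GeV \cite{pos}.

Outside galaxies, such $e^\pm$ cool on the CMB in much less than a Hubble time. We need the fraction $f_\gamma$ of the electromagnetic energy that arrives today in photons above $E_1=100$~MeV.

In the Thomson regime an electron with Lorentz factor $\gamma$ emits photons of energy $\gamma^2x$. Here $x=4qE_b$, $E_b$ is the energy of a CMB photon, and $q\in[0,1]$ has the density $3(2q\ln q+q+1-2q^2)$ \cite{BG}. The Planck average gives $\langle x\rangle=3.60\,T$ and $\langle x^{1/2}\rangle=1.64\,T^{1/2}$. The energy that one electron radiates below $E_1$ is at most
\begin{equation}
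\begin{split}
&m_e\int_0^\infty d\gamma\,\frac{\langle x\,\theta(E_1-\gamma^2x)\rangle}{\langle x\rangle}\\
&\qquad=0.455\,m_e\left(\frac{E_1}{T_0}\right)^{1/2}\simeq150~{\rm GeV},
\end{split}
\end{equation}
where $T_0$ is the present CMB temperature. This does not depend on the redshift of emission, because the threshold and the temperature scale together. For $e^\pm$ with mean energy $\bar E$ we find
\begin{equation}
f_\gamma\ge1-150~{\rm GeV}/\bar E .
\end{equation}

Hence $f_\gamma\ge1/2$ for annihilation into $e^+e^-$ with $m_\chi\ge0.3$~TeV, into $4e$ with $m_\chi\ge0.6$~TeV, and into $\mu^+\mu^-$ with $m_\chi\ge0.9$~TeV. Absorption is unimportant for $e^\pm$ below about 2~TeV, and at higher energies it mainly redistributes photons within the band. In the $W^+W^-$ channel of Ref.~\cite{HKKN}, prompt photons carry roughly half of the electromagnetic energy \cite{PPPC}. We use $f_\gamma=1/2$ as the reference value and keep the dependence on it explicit.

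\subsection{Big-Bang Nucleosynthesis}

We adopt the abundances compiled in Ref.~\cite{Ovch}. Standard BBN gives ${\rm D/H}=2.443\times10^{-5}$ and $^7{\rm Li/H}=5.53\times10^{-10}$. The observed values are $(2.508\pm0.029)\times10^{-5}$ and $(1.45\pm0.25)\times10^{-10}$. Let $d$ and $\ell$ be the D and mass-7 abundances divided by their standard values. Agreement at $2\sigma$ requires
\begin{equation}
d\le1.050,\qquad \ell\le0.353 .
\label{obs}
\end{equation}

For the stage before photodissociation we use a published result. Scanning the time and amount of nucleon injection, Kusakabe, Cheoun and Kim \cite{Kusakabe} obtained
\begin{equation}
10^5\,{\rm D/H}>2.56+0.227\,(5.24-10^{10}\,{}^7{\rm Li/H}),
\end{equation}
where 2.56 and 5.24 are their standard values. Continuous injection, including resonant annihilation, shows the same correlation \cite{Coc}. In relative terms,
\begin{equation}
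d_i\ge1+0.465\,(1-\ell_i),
\label{KCK}
\end{equation}
where the index $i$ means that photodissociation is left out. We need Eq.~(\ref{KCK}) only for $\ell_i\lesssim0.5$, the region for which it was obtained.

Cascades then multiply the abundances by survival factors $e^{-\tau_{\rm D}}$ and $e^{-\tau_7}$. Per unit injected energy, pair creation and inverse Compton scattering produce the photon spectrum \cite{cascade}
\begin{equation}
p(E)=\frac1{NE^2}\min\left[1,\left(\frac E{E_X}\right)^{1/2}\right],\qquad E<E_C .
\label{p}
\end{equation}
Here $E_C=m_e^2/22T$, $E_X=m_e^2/80T$ and $N=2+\ln(80/22)=3.29$.

For $T>7.5$~keV, $E_C$ is below the $^7$Be threshold of 1.59~MeV. For $T<0.2$~keV, cascades make more D from $^4$He than they destroy, and they overproduce $^3$He long before they affect lithium \cite{cascade,EOV}. Only the interval between these temperatures can help, so we define
\begin{equation}
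{\cal W}=\int_{0.2<T/{\rm keV}<7.5}W(v_0)\,|d\ln v_0| .
\label{calW}
\end{equation}
In this interval, neutrinos convert less than about $1\%\times(E_\nu/{\rm TeV})(T/{\rm keV})^2$ of their energy into $e^\pm$, which we neglect. Nucleons break up $^4$He and only raise D/H.

The photons of Eq.~(\ref{p}) scatter and make further generations. We can bound all generations without solving for them. Fix an energy $E_0$ below the nuclear threshold, and give each nonthermal particle the weight
\begin{equation}
U(E)=\max(E-E_0,0).
\end{equation}
For an electron $E$ is the kinetic energy, and for a positron it is the kinetic energy plus $2m_e$. Thermal energies are negligible, so every interaction divides $E$ among the products. Since $U(E'+E'')\ge U(E')+U(E'')$, the total weight never increases.

When a photon Compton scatters from $E$ to $y$, the total weight falls by
\begin{equation}
\delta(y)=\min(y,\,E-y,\,E_0,\,E-E_0).
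\end{equation}
In the Klein-Nishina formula, $\sin^2\theta\le2(1-\cos\theta)=2m_e(1/y-1/E)$. Therefore
\begin{equation}
\frac{d\sigma}{dy}\ge\frac{\pi r_e^2m_e}{E^2}\left[\frac yE+\frac{E-2m_e}y+\frac{2m_e}E\right],
\end{equation}
with $\pi r_e^2m_e=127.5$~mb~MeV. The kinematic range contains $m_e/2<y<E$. We integrate from 0 to $E$ and subtract the part below $m_e/2$, using $\delta\le y$ there. This gives $\int\delta\,d\sigma\ge\Lambda(E)$, where
\begin{equation}
\begin{split}
\Lambda=\frac{\pi r_e^2m_e}{E^2}\bigg[&\left(\frac12+\frac{2m_e}E\right)E_0(E-E_0)\\
&+(E-2m_e)\left(S-\frac{m_e}2\right)-\frac{7m_e^3}{24E}\bigg]
\end{split}
\label{Lam}
\end{equation}
and $S=E\ln E-E_0\ln E_0-(E-E_0)\ln(E-E_0)$.

The cascade is stationary on the expansion time scale, so weight cannot be removed faster than it is supplied. If $n_\gamma(E)$ is the full nonthermal photon spectrum, then
\begin{equation}
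n_e\int dE\,n_\gamma\Lambda\le Q\,h,\qquad h=\int dE\,U\,p .
\label{bal}
\end{equation}
From Eq.~(\ref{p}), $h\le(\xi-1-\ln\xi)/N$ with $\xi=E_0/E_C\propto T$. The function $\xi(\xi-1-\ln\xi)$ has its maximum on $(0,1)$ at $\xi=0.203$, where it equals 0.162. Thus
\begin{equation}
h\,\frac T{\rm keV}\le\frac{0.584~{\rm MeV}}{E_0}.
\label{h}
\end{equation}

Suppose that a photodissociation cross section obeys $\sigma_A(E)\le R\,\Lambda(E)$. By Eq.~(\ref{bal}), the destruction rate $\int n_\gamma\sigma_A\,dE$ is at most $RQh/n_e$. Its time integral is
\begin{equation}
\tau_A\le R\,\frac\rho{n_e}\int d\ln a\,\frac\rho H\,h\,W .
\end{equation}
The background values are $\rho/n_e=5.73$~GeV and $\rho/H=2.57\times10^{20}(T/{\rm keV})~{\rm GeV\,s\,cm^{-3}}$. Since $d\ln a=|d\ln v_0|$, Eq.~(\ref{h}) gives
\begin{equation}
\tau_A\le8.6\times10^{23}\,\frac{R}{{\rm MeV}^{-1}}\,\frac{\rm MeV}{E_0}\,{\cal W}.
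\label{tauA}
\end{equation}
From here on ${\cal W}$ is in units of ${\rm cm^3s^{-1}GeV^{-1}}$.

\begin{table}[t]
\caption{The deuteron photodissociation cross section \cite{AS}, rounded upward, and Eq.~(\ref{Lam}) for $E_0=2$~MeV.}
\label{tab:D}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$E$ [MeV]&2.3&3&4&5&7&10&20&60\\ \hline
$\sigma_{\rm D}$ [mb]&0.8&1.9&2.5&2.5&2.1&1.5&0.7&0.2\\
$\Lambda$ [mb MeV]&33&70&84&85&78&67&44&20
\end{tabular}
\end{ruledtabular}
\end{table}

For deuterium we take $E_0=2$~MeV. Table~\ref{tab:D} shows that $R=0.031~{\rm MeV}^{-1}$ suffices, and so
\begin{equation}
\tau_{\rm D}\le\bar\tau\equiv1.33\times10^{22}\,{\cal W}.
\label{taubar}
\end{equation}

For the mass-7 nuclei we adopt the envelope $\sigma_7\le1$~mb from threshold to 10~MeV and $\sigma_7\le5$~mb from 10 to 60~MeV (see Refs.~\cite{cascade,Ishida}). We apply Eq.~(\ref{tauA}) to the two pieces separately. For the first, $E_0=1.2$~MeV gives $\Lambda>43$~mb~MeV. For the second, $E_0=8$~MeV gives $\Lambda>56$~mb~MeV. The sum is $\tau_7\le2\bar\tau$.

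Now $\ell_i\le\ell e^{2\bar\tau}$ and $d\ge d_ie^{-\bar\tau}$. With Eq.~(\ref{KCK}) we obtain
\begin{equation}
d\ge1.465\,e^{-\bar\tau}-0.465\,\ell\,e^{\bar\tau}.
\label{trade}
\end{equation}
The conditions (\ref{obs}) can hold only if $\bar\tau>0.16$, that is,
\begin{equation}
{\cal W}>1.2\times10^{-23}.
\label{need}
\end{equation}

\subsection{Gamma-ray flux from small halos}

We first check that halos with the velocities in Eq.~(\ref{calW}) exist. A halo of comoving Lagrangian radius $L$ and overdensity $\Delta=178$ has the dispersion
\begin{equation}
v_0\simeq\tfrac12\Delta^{1/6}[\Omega_m(1+z)]^{1/2}H_0L .
\label{vir}
\end{equation}
Fluctuations are erased below the horizon at kinetic decoupling, $L_{\rm kd}\simeq a_{\rm kd}/(H_0\Omega_r^{1/2})$. They are also erased below the free-streaming length $L_{\rm fs}\simeq(T_{\rm kd}/m_\chi)^{1/2}L_{\rm kd}\ln(a_{\rm eq}/a_{\rm kd})$ \cite{damp}. Equating Eq.~(\ref{vir}) to the cosmic dispersion at temperature $T$, we find
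\begin{equation}
\frac L{L_{\rm kd}}\simeq\frac{6\times10^4}{\sqrt{1+z}}\,\frac T{\rm keV}\left(\frac{T_{\rm kd}}{m_\chi}\right)^{1/2}.
\end{equation}
For $T\ge0.2$~keV and $z\lesssim10$, assumption (ii) gives $L\gtrsim10L_{\rm kd}$. We also have $L\gtrsim100L_{\rm fs}$, nearly independently of $m_\chi$ and $T_{\rm kd}$. The required halos thus lie well above both cutoffs.

Their masses are below about $10^8M_\odot$, and above about $10^{-6}M_\odot$ if $m_\chi T_{\rm kd}\lesssim(80~{\rm GeV})^2$. Simulations cover this whole range \cite{Wang,Zheng}. For larger $m_\chi T_{\rm kd}$ we extrapolate a slowly varying function.

We use the standard halo model \cite{Ullio}. The mass fraction in halos per $\ln M$ is \cite{PS}
\begin{equation}
F=\sqrt{\frac2\pi}\,s\,\nu\,e^{-\nu^2/2},\qquad
\nu=\frac{1.686\,(1+z)}{1.27\,\sigma_M}.
\end{equation}
Here $\sigma_M$ is the present linear rms fluctuation, $s=|d\ln\sigma_M/d\ln M|$, and the factor 1.27 converts to the growth rate of the matter era. A Navarro-Frenk-White profile \cite{NFW} with concentration $c$ enhances the mean of $\rho^2$ by
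\begin{equation}
b(c)=\frac{c^3\,[1-(1+c)^{-3}]}{9\,[\ln(1+c)-c/(1+c)]^2}.
\end{equation}
We take $c=\max(4/\nu,3)$, which approximates the simulated relations \cite{conc,Wang}. We keep only $z\ge1$ and $\nu\ge0.2$, so that $c\le20$, and we omit subhalos.

With $\rho_0=1.26\times10^{-6}~{\rm GeV\,cm^{-3}}$ the present DM density, the energy density of gamma rays above 100~MeV satisfies
\begin{equation}
\rho_\gamma\ge f_\gamma\rho_0^2\Delta\int dz\,\frac{1+z}H\int d\ln M\,F\,b\,\langle W\rangle_M .
\end{equation}
The average is taken over a halo with weight $\rho^2$.

At fixed $z$ and fixed fractional radius, $v_0\propto M^{1/3}$, apart from the slow variation of $c$. Hence $d\ln M=3\,d\ln v_0$. The halo population scans $W$ with the same logarithmic measure as the expansion does in Eq.~(\ref{calW}). Since $W\ge0$, we may discard all other velocities, and
\begin{equation}
\rho_\gamma\ge f_\gamma\,G_{\min}{\cal W},\qquad
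G=3\rho_0^2\Delta\int dz\,\frac{1+z}H\,F\,b .
\label{echo}
\end{equation}
The minimum is over the relevant halo masses. We hold $M$ fixed in the $z$ integral, since $\sigma_M$ and $s$ depend on it only logarithmically.

For $H=H_0\Omega_m^{1/2}(1+z)^{3/2}$, a change of variable to $\nu$ gives
\begin{equation}
G=1.6\times10^8\,J~{\rm GeV^2\,s\,cm^{-6}},
\end{equation}
\begin{equation}
J=3s\,\sigma_M^{1/2}I,\qquad I=\int_{\nu_1}^\infty d\nu\,\nu^{1/2}e^{-\nu^2/2}\,b ,
\end{equation}
with $\nu_1=\max(0.2,\,2.66/\sigma_M)$. The integrand of $I$ is 89, 46, 29, 16, 9.8 and 6.5 at $\nu=0.2$, 0.3, 0.4, 0.6, 0.8 and 1. The range $\nu>1$ contributes 3.8.

The results are in Table~\ref{tab:J}. Its values of $\sigma_M$ and $s$ can be checked to about 5\% from the small-scale form of the linear spectrum \cite{EH} with Planck parameters,
\begin{equation}
{\cal P}^{1/2}(k)\simeq0.80\,\ln(16k)\,(k/0.05)^{-0.0175},
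\end{equation}
where $k$ is in ${\rm Mpc}^{-1}$. One uses $\sigma_M^2\simeq\int^{2/L}{\cal P}\,d\ln k$ and $s\simeq{\cal P}(2/L)/6\sigma_M^2$.

\begin{table}[t]
\caption{The halo factor $J$. The last column is its value if every halo has $c=3$.}
\label{tab:J}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$M/M_\odot$&$\sigma_M$&$s$&$\nu_1$&$I$&$J$&$J_{c=3}$\\ \hline
$10^8$&5.9&0.085&0.45&10.8&6.7&3.8\\
$10^6$&8.4&0.063&0.32&15.1&8.3&3.6\\
$1$&16&0.038&0.20&22.2&10.1&3.2\\
$10^{-6}$&25&0.026&0.20&22.2&8.7&2.8
\end{tabular}
\end{ruledtabular}
\end{table}

The factor $J$ is nearly constant over fourteen decades of mass. This is why the position of a resonance does not matter. Dark energy lowers the integrand by at most 13\% at $z\ge1$. We estimate that gas pressure lowers $J$ by about a third for $M\lesssim10^5M_\odot$. We therefore take $J_{\min}=6$.

The isotropic background measured by Fermi is fitted by \cite{Fermi}
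\begin{equation}
\frac{d\Phi}{dE}=I_{100}\left(\frac E{100~{\rm MeV}}\right)^{-2.32}e^{-E/279\,{\rm GeV}},
\end{equation}
with $I_{100}=0.95\times10^{-7}~{\rm MeV^{-1}cm^{-2}s^{-1}sr^{-1}}$. Its energy density above 100~MeV is $1.1\times10^{-15}~{\rm GeV\,cm^{-3}}$. We raise this to $1.3\times10^{-15}$ for the foreground uncertainty and allow DM to supply all of it. Equations~(\ref{echo}) and (\ref{taubar}) then give our main result,
\begin{equation}
{\cal W}\le2.7\times10^{-24}\,\kappa,\qquad
\tau_{\rm D}\le\bar\tau\le0.036\,\kappa,
\label{main}
\end{equation}
where $\kappa=(0.5/f_\gamma)(6/J_{\min})$. The second inequality contains neither the cross section nor $T_{\rm kd}$, and it depends on the mass and the channel only through $f_\gamma$.

For $\kappa=1$ this contradicts Eq.~(\ref{need}). A lithium solution would emit more than four times the whole measured background. Equivalently, Eq.~(\ref{trade}) with $\ell\le0.353$ gives $d\ge1.24$, or
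\begin{equation}
{\rm D/H}\gtrsim3.0\times10^{-5}.
\label{final}
\end{equation}

\section{Conclusions and Discussion}

We have examined whether the DM annihilation proposed for the positron excess can solve the lithium problem once its velocity dependence is left free. Under assumptions (i)--(iv), and for channels as hard as the positron data suggest, it cannot. The gamma-ray background allows the annihilation to photodissociate at most about 4\% of the deuterium, whereas the neutrons needed for lithium raise D/H by about 30\%. This extends the exclusion of the scenario of Ref.~\cite{HKKN} from particular cross sections to all of them, including any number of resonances.

The steps differ in their precision. Equation~(\ref{tauA}) is a strict inequality once the spectrum (\ref{p}) is given. Equation~(\ref{KCK}) is a numerical result taken from the literature. The factor $J$ comes from a semi-analytic halo model, and we regard it as uncertain by a factor of about two. Our own numbers are direct evaluations of the formulas above; we have run no nuclear network or simulation.

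The conclusion survives sizable changes in these inputs. Setting $c=3$ for all halos, or $f_\gamma=1/4$, lowers the limit (\ref{final}) only to $2.9\times10^{-5}$. Allowing $^7{\rm Li/H}$ up to $2.35\times10^{-10}$ lowers it to $2.95\times10^{-5}$.

Equation~(\ref{KCK}) treats the showers as sources of neutrons and deuterons. Tritons are milder, because ${\rm T}(d,n)^4{\rm He}$ followed by $p(n,\gamma){\rm D}$ supplies a neutron with no net gain in D. We have not recomputed the limit with them, but halving its slope still leaves ${\rm D/H}\gtrsim2.7\times10^{-5}$.

The actual conflict is probably larger than the factor of four that we have derived, since our cascade bound is not saturated. As an indication, the photodissociation stage computed numerically in Ref.~\cite{Ganguly} releases 2.8\% of the DM energy with $\tau=10^6$~s. By Eq.~(\ref{mix}) this corresponds to ${\cal W}\simeq8\times10^{-23}$, thirty times the bound (\ref{main}).

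The assumptions also show what an annihilation solution would have to change. It could exhaust the antiparticles of asymmetric DM before halos form, or remove the small halos through late decoupling or a cutoff in the primordial spectrum. It could also use light DM, or products that are soft, long-lived or mostly neutrinos. We have not excluded these cases. The decaying relics of Refs.~\cite{Ganguly,Ovch} are unaffected, because they have disappeared by the time the first halos collapse.

\end{document}
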